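# CHOW QUOTIENTS OF GRASSMANNIANS AND CROSS-RATIOS

Claude

*Autonomous unpublished manuscript*

## Contents

**Introduction.**

**Chapter 0. Rational functions on Chow quotients.**
0.1. Chow forms and limits of fibers.
0.2. Logarithmic derivatives of the Chow form.

**Chapter 1. The Chow quotients of $G(2,n)$ and $(P^1)^n$.**
1.1. Cross-ratios of stable curves.
1.2. Cross-ratios of limit cycles and the isomorphism with $\overline{M}_{0,n}$.

**Chapter 2. Complement: the case of arbitrary $k$.**
2.1. Two fibrations over the same base.
2.2. Configurations and visible contours.

**References.**

## Introduction.

The columns of a general $k\times n$ matrix form a configuration of $n$ points in $P^{k-1}$, while its rows span a point of the Grassmannian $G(k,n)$. In this way projective equivalence classes of configurations correspond to orbits of the torus $H=(\mathbf C^*)^n/\mathbf C^*$ on $G(k,n)$, see [4]. M. Kapranov [8] compactified the space of generic orbits by adding the limits of their closures in the Chow variety. The result is the *Chow quotient* $G(k,n)//H$.

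The purpose of this note is a short proof of his theorem ([8], Theorem 4.1.8) that, over $\mathbf C$,
$$G(2,n)//H\ \cong\ \overline{M}_{0,n}\ \cong\ (P^1)^n//PGL(2),$$
where $\overline{M}_{0,n}$ is the moduli space of stable $n$-pointed curves of genus 0 (Theorem 1.2.1). As in [8], the statement concerns the Chow quotients themselves, and no normalization is taken.

The proof rests on one general fact (Theorem 0.2.1): *an invariant rational function which is regular at some point of a limit cycle $Z$ is regular at the point $Z$ of the Chow quotient, and has the same value there.* This follows by differentiating the logarithm of the Chow form. We apply it to cross-ratios twice.

a) Any three distinct points can be moved to $0,1,\infty$, so each cross-ratio is regular somewhere on each limit cycle. This gives a birational morphism from the Chow quotient to $\overline{M}_{0,n}$.

b) Only finitely many orbits are compatible with prescribed cross-ratios. So this morphism has finite fibers.

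Zariski's Main Theorem then shows that it is an isomorphism. Both quotients are treated at once, and we never need to determine the components, multiplicities, homology class or Hilbert polynomial of a limit.

Kapranov's proof goes through two other descriptions of $G(k,n)//H$: as the Chow quotient of $(P^{k-1})^n$, and as a space of limits of Veronese varieties. It uses toric degenerations and Barlet's theory of cycles, and ends with the main theorem of [9]. We need neither description. Chapter 2, which is not used for Theorem 1.2.1, shows that both also follow from Theorem 0.2.1, for every $k$.

The closest earlier work is that of N. Giansiracusa and W. D. Gillam [7], who treat $(P^1)^n$ directly. They construct a family of unions of orbit closures over $\overline{M}_{0,n}$ and prove it flat by means of Hilbert polynomials and a valuative criterion. They then apply the Hilbert–Chow morphism and push cycles forward to $(P^1)^4$. We keep their idea of reducing to quadruples of points and dispense with these steps. Their method also covers Hilbert quotients and positive characteristic, which we do not consider. G. Occhetta and L. E. Solá Conde [13] have recently approached the normalization of $G(2,n)//H$ through limits of GIT quotients and toric quotients of affine charts.

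Several other ingredients are known. The embedding of $\overline{M}_{0,n}$ by cross-ratios goes back to Gerritzen, Herrlich and van der Put [5] and is also proved in [7]; we include a proof. Proving regularity through finiteness of fibers is a familiar device for Chow quotients, see [6], [13]. That a cross-ratio can be read on any component of a limit cycle where it is defined is noted in [14]. Finally, Theorem 0.2.1 refines the trace argument by which Kapranov maps Chow quotients to Mumford quotients ([8], (0.4.9)); see Remark 0.2.5.

## Chapter 0. RATIONAL FUNCTIONS ON CHOW QUOTIENTS.

### (0.1) Chow forms and limits of fibers.

(0.1.1) Varieties are complex and reduced. Limits of sequences are taken in the classical topology.

Let $Z$ be an effective $r$-dimensional cycle of degree $d$ in a projective space $P(V)$, with support $|Z|$. Its *Chow form* $R_Z(\xi_0,\dots,\xi_r)$ is a nonzero polynomial, defined up to a scalar and homogeneous of degree $d$ in each $\xi_i\in V^*$. We use the following classical facts ([3], Chapters 3 and 4).

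a) $R_Z(\xi_0,\dots,\xi_r)=0$ if and only if the $\xi_i$ have a common zero on $|Z|$.

b) $R_{Z+W}=R_ZR_W$, and the Chow form of an irreducible variety is irreducible.

c) For closed $X\subset P(V)$, the map $Z\mapsto R_Z$ identifies the set of such cycles on $X$ with a closed subvariety of a projective space, the *Chow variety*.

(0.1.2) Fix $\xi_1,\dots,\xi_r$, let $\Lambda\subset P(V)$ be their common zero set, and put $F_Z(\xi)=R_Z(\xi,\xi_1,\dots,\xi_r)$. If $\Lambda\cap|Z|$ is infinite, it meets every hyperplane, so $F_Z=0$. If it is finite, a) says that the zero set of $F_Z$ is a finite union of hyperplanes, and therefore
$$F_Z(\xi)=c\prod_{y\in\Lambda\cap|Z|}\xi(y)^{m_y},\qquad c\ne0,\quad m_y>0.$$
Here points are represented by vectors of $V$.

Every $x\in|Z|$ lies on some $\Lambda$ for which $\Lambda\cap|Z|$ is finite. Indeed, choose the $\xi_i$ successively, each vanishing at $x$ but on no positive-dimensional component of the intersection obtained so far.

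(0.1.3) *If $Z_t\to Z$, then $|Z|$ is the set of limits of sequences $x_t\in|Z_t|$.*

To see this, suppose first that $x\notin|Z|$ and $x_t\to x$. Choose $\xi_0,\dots,\xi_r$ vanishing at $x$ with $R_Z(\xi_0,\dots,\xi_r)\neq0$. For large $t$ there are nearby forms vanishing at $x_t$ on which $R_{Z_t}$ is nonzero, so $x_t\notin|Z_t|$. If instead $x\in|Z|$, take $\Lambda$ through $x$ as in (0.1.2). The factor $\xi(x)$ of $F_Z$ is then a limit of linear factors of the $F_{Z_t}$.

(0.1.4) Let $X\subset P(V)$ be an irreducible projective variety and $X^0\subset X$ a dense open subset. Let $\pi:X^0\to M$ be a surjective morphism whose fibers are irreducible of dimension $r\geq1$. For general $b\in M$ the closure $Z(b)$ of $\pi^{-1}(b)$ has a fixed degree $d$, and its Chow form depends rationally on $b$. Let $Y$ be the closure of the set of these $Z(b)$ in the Chow variety.

When the fibers of $\pi$ are orbits of a group $G$ acting on $X$, the variety $Y$ is by definition the Chow quotient $X//G$. Our arguments apply to any projective embedding of $X$.

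The map $b\mapsto Z(b)$ is generically injective, hence birational from $M$ to $Y$. So a rational function on $M$ can be regarded as a rational map to $P^1$ both from $X$ and from $Y$.

### (0.2) Logarithmic derivatives of the Chow form.

**(0.2.1) Theorem.** *Let $\lambda$ be a rational function on $M$, let $Z\in Y$, and let $x\in|Z|$. If $\lambda:X\dashrightarrow P^1$ is regular at $x$, then $\lambda:Y\dashrightarrow P^1$ is regular at $Z$, and $\lambda(Z)=\lambda(x)$.*

*Proof:* After replacing $\lambda$ by $1/\lambda$ if necessary, write $\lambda=f/g$ on $X$, where $f,g$ are forms on $V$ of the same degree $e\ge1$ and $g(x)\neq0$. Choose $\Lambda$ through $x$ as in (0.1.2). Any form $h$ of degree $e$ on $V$ gives a differential operator $h(\partial/\partial\xi)$ on $V^*$. Put
$$T_h(W,\xi)=\frac{(-1)^{e-1}}{(e-1)!}\;h\!\left(\frac{\partial}{\partial\xi}\right)\log F_W(\xi).$$
This is a polynomial in $\xi$ and the coefficients of $R_W$, divided by $F_W(\xi)^e$, and it is unchanged when $R_W$ is rescaled. So it is a regular function on the open subset $\{F_W(\xi)\ne0\}$ of $Y\times V^*$. On this subset (0.1.2) gives
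$$T_h(W,\xi)=\sum_{y\in\Lambda\cap|W|}m_y\,\frac{h(y)}{\xi(y)^e}.\tag{0.2.2}$$
Distinct terms have poles along distinct hyperplanes of $V^*$, so they cannot cancel. Hence
$$T_h(Z,\cdot)\equiv0\quad\text{implies}\quad h(x)=0.\tag{0.2.3}$$

For general $W\in Y$ the form $f-\lambda(W)g$ vanishes on $W$. By (0.2.2),
$$T_f(W,\xi)=\lambda(W)\,T_g(W,\xi).\tag{0.2.4}$$
By (0.2.3) there is $\eta\in V^*$ with $F_Z(\eta)\neq0$ and $T_g(Z,\eta)\ne0$. Thus $\lambda=T_f(\cdot,\eta)/T_g(\cdot,\eta)$ is regular at $Z$.

By continuity (0.2.4) now holds for $W=Z$. Applying (0.2.3) to $h=f-\lambda(Z)g$, we get $\lambda(Z)=f(x)/g(x)$. $\triangleleft$

**(0.2.5) Remark.** Formula (0.2.2) is the classical expression for power sums of vector variables, cf. [3], Chapter 4, §2. In [8], (0.4.9), the function $\lambda$ itself is averaged over $\Lambda\cap|W|$. For us the obstacle to doing so is that $f$ and $g$ may both vanish on a whole component of a limit cycle. For example, when $x_4$ and $x_5$ collide in $(P^1)^5$, the component $\{x_1=x_2=x_3\}$ appears, and on it the cross-ratio of the first four points is $0/0$. We therefore sum the numerator and the denominator separately. Such a component contributes zero to both sums.

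## Chapter 1. THE CHOW QUOTIENTS OF $G(2,n)$ AND $(P^1)^n$.

In this chapter $n\geq3$, and $i,j,k,l$ denote distinct indices from $\{1,\dots,n\}$.

### (1.1) Cross-ratios of stable curves.

(1.1.1) A stable $n$-pointed curve of genus 0 is a nodal tree of projective lines with $n$ distinct smooth marked points, each component carrying at least three points that are marked or nodal. We use the following results of Knudsen [11].

a) The moduli space $\overline{M}_{0,n}$ is a smooth projective variety. It contains the space $M_{0,n}$ of smooth pointed curves as a dense open subset.

b) Forgetting marked points and contracting unstable components defines morphisms between these spaces. The morphism $\overline{M}_{0,n}\to\overline{M}_{0,n-1}$ is the universal curve.

In particular $\overline{M}_{0,3}$ is a point and $\overline{M}_{0,4}=P^1$, the configuration $(0,1,\infty,z)$ having coordinate $z$. Keeping only the points $i,j,k,l$ defines the *cross-ratio* $\lambda_{ijkl}:\overline{M}_{0,n}\to P^1$.

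**(1.1.2) Proposition.** [5], [7] *The cross-ratios define a closed embedding of $\overline{M}_{0,n}$ into a product of projective lines.*

*Proof:* We show by induction on $n$ that they separate points and tangent vectors. The case $n=3$ is trivial. For $n>3$ the cross-ratios not involving $n$ factor through $\overline{M}_{0,n-1}$ and embed it. So it remains to separate the points and tangent vectors of a fiber over $\overline{M}_{0,n-1}$, which is a stable curve $(C,x_1,\dots,x_{n-1})$.

For a component $D\subset C$, let $\rho_D:C\to D$ be the retraction collapsing each branch attached to $D$ to its point of attachment. By stability there are $i,j,k$ for which $\rho_D(x_i),\rho_D(x_j),\rho_D(x_k)$ are distinct. Forgetting the other marked points contracts every component except $D$. Hence $\lambda_{ijkn}|_C$ is $\rho_D$ followed by an isomorphism $D\cong P^1$.

Two distinct points of $C$ are separated by $\rho_D$, where $D$ is the first member of a shortest chain of components joining them. At a smooth point of $C$ lying on $D$, the map $\rho_D$ is a local isomorphism. At a node $D\cap D'$, the pair $(\rho_D,\rho_{D'})$ locally identifies $C$ with a coordinate cross in $D\times D'$. So tangent vectors are separated as well. $\triangleleft$

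### (1.2) Cross-ratios of limit cycles and the isomorphism with $\overline{M}_{0,n}$.

**(1.2.1) Theorem.** (Kapranov) *The identifications of the spaces of generic orbits with $M_{0,n}$ extend to isomorphisms*
$$G(2,n)//H\cong\overline{M}_{0,n},\qquad (P^1)^n//PGL(2)\cong\overline{M}_{0,n}.$$

The proof is given in (1.2.2)–(1.2.5).

(1.2.2) *Notation.* Let $X$ be either $G(2,n)$ or $(P^1)^n$, and let $Y$ be its Chow quotient. Let $r$ be the dimension of the acting group, that is, $n-1$ or $3$.

A point of $X$ is represented by a $2\times n$ matrix with columns $v_1,\dots,v_n$. The matrix has rank 2 in the first case and nonzero columns in the second. In both cases two matrices represent points of the same orbit exactly when they differ by $GL(2)$ and by rescaling of columns.

Put $[ij]=\det(v_i,v_j)$, and let $X^0$ be the set where no $[ij]$ vanishes. The directions of the columns define a morphism $\pi:X^0\to M_{0,n}$ whose fibers are orbits of dimension $r$. So we are in the situation of (0.1.4). On $X$ we have
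$$\lambda_{ijkl}=\frac{[il]\,[jk]}{[ij]\,[lk]}.$$
This map to $P^1$ is regular wherever $v_i,v_j,v_k$ are pairwise independent and $v_l\ne0$. If
$$v_i=(0,1),\qquad v_j=(1,1),\qquad v_k=(1,0),\tag{$*$}$$
its value is the direction of $v_l$.

(1.2.3) *Construction of a morphism $\phi:Y\to\overline{M}_{0,n}$.* Fix $i,j,k,l$. Let $K\subset X$ be the set of points represented by matrices which satisfy $(*)$ and whose other columns have length 1. This set is compact and meets every orbit in $X^0$. By (0.1.3) it meets the support of every $Z\in Y$. The map $\lambda_{ijkl}$ is regular at every point of $K$, so by Theorem 0.2.1 it is regular on all of $Y$.

The cross-ratios therefore map $Y$ to a product of projective lines, and the image lies in the closure of the image of $M_{0,n}$. By Proposition 1.1.2 this closure is $\overline{M}_{0,n}$. We obtain a birational morphism $\phi:Y\to\overline{M}_{0,n}$.

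(1.2.4) *The fibers of $\phi$ are finite.* Fix a fiber, and let $\Sigma\subset X$ be the union of the supports of its cycles. By Theorem 0.2.1, each cross-ratio takes one and the same value at all points of $\Sigma$ where it is regular.

By the *type* of a point of $X$ we mean the record of which columns are zero and which are proportional. We claim that two points of $\Sigma$ of the same type lie in one orbit. This is clear if the nonzero columns have at most two directions. Otherwise choose three pairwise independent columns, and bring both matrices to the form $(*)$. The direction of any other nonzero column $v_l$ is the value of $\lambda_{ijkl}$, so it is the same for both matrices. They thus differ by rescaling of columns, which proves the claim.

There are finitely many types, so $\Sigma$ lies in a finite union of orbits. Each orbit has dimension at most $r$. The closure of this union therefore supports only finitely many effective $r$-dimensional cycles of degree $d$.

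(1.2.5) *End of the proof.* By Zariski's Main Theorem ([12], Chapter III, §9), a birational morphism with finite fibers from a variety to a normal variety is an open embedding. Since $\overline{M}_{0,n}$ is smooth, this applies to $\phi$. Since $Y$ is projective, $\phi$ is also surjective. This proves Theorem 1.2.1. $\triangleleft$

## Chapter 2. COMPLEMENT: THE CASE OF ARBITRARY $k$.

Here we deduce from Theorem 0.2.1 the two descriptions of $G(k,n)//H$ mentioned in the Introduction. They are Theorem 2.2.4 of [8] and the part of Theorem 3.3.14 of [8] that concerns Chow varieties. For related treatments see [10], [16]. No normality is available now, and Cramer's rule takes the place of Zariski's Main Theorem. The idea that a family of cycles is controlled by a small piece of each component is familiar from the theory of analytic cycles [1].

### (2.1) Two fibrations over the same base.

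(2.1.1) Let $B$ be a smooth irreducible variety, *not assumed separated*. A *model* over $B$ consists of an irreducible projective variety $X$, a dense open subset $X'$, and a smooth surjective morphism $\pi:X'\to B$ with irreducible fibers of positive dimension. Applying (0.1.4) over an affine open subset of $B$, we get a variety of cycles $Y$. We call the model *full* if no cycle from $Y$ has a component in $X\setminus X'$.

**(2.1.2) Proposition.** *For two full models $X_1,X_2$ over $B$, the birational map $Z_1(b)\mapsto Z_2(b)$ is an isomorphism $Y_1\to Y_2$.*

*Proof:* A holomorphic map of projective varieties is a morphism [15]. By symmetry it is therefore enough to extend our map holomorphically to a neighborhood of any $Z_1\in Y_1$. Choose general points $b_t$ with $Z_1(b_t)\to Z_1$. Passing to a subsequence, we may assume that $Z_2(b_t)$ tends to some $Z_2$.

(2.1.3) *Supports.* Let $S\subset B$ be the set of all limits of the sequence $b_t$. (There may be several, since $B$ need not be Hausdorff.) Each $\pi_i$ is continuous and has local holomorphic sections through every point. So (0.1.3) gives
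$$|Z_i|\cap X_i'=\pi_i^{-1}(S),\qquad i=1,2.$$
By fullness this set is dense in $|Z_i|$.

(2.1.4) *All multiplicities in $Z_2$ equal 1.* Choose a linear subspace $\Lambda$ of complementary dimension which meets $|Z_2|$ transversally and only inside $X_2'$. Near each intersection point, $\pi_2$ maps $\Lambda\cap X_2'$ biholomorphically onto a neighborhood of a point of $S$. Hence for large $t$ the variety $Z_2(b_t)$ meets $\Lambda$ exactly once, and transversally, near each of these points. By (0.1.3) it meets $\Lambda$ nowhere else. Thus $\deg Z_2=\deg Z_2(b_t)=\deg|Z_2|$.

(2.1.5) *The Chow form.* Let $E$ be the space of polynomials with the multidegree of $R_{Z_2}$. By (2.1.4) the polynomial $R_{Z_2}$ is square-free. By (2.1.3) the tuples of linear forms having a common zero on $\pi_2^{-1}(S)$ are dense in its zero set. So any element of $E$ vanishing on these tuples is proportional to $R_{Z_2}$. Choose $\dim E-1$ such tuples $\xi^\alpha$ imposing independent conditions on $E$, with common zeros $x_\alpha\in\pi_2^{-1}(s_\alpha)$, $s_\alpha\in S$.

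The coordinate functions of an affine neighborhood of $s_\alpha$ are regular along $\pi_1^{-1}(s_\alpha)\subset|Z_1|$. By Theorem 0.2.1 they define a morphism from a neighborhood of $Z_1$ to $B$, sending $Z_1$ to $s_\alpha$ and a general $Z_1(b)$ to $b$. Compose it with a local section of $\pi_2$ through $x_\alpha$. We get a point $x_\alpha(W)$ depending holomorphically on $W$ near $Z_1$. Deform $\xi^\alpha$ holomorphically to a tuple $\xi^\alpha(W)$ vanishing at $x_\alpha(W)$.

For $W$ near $Z_1$ the linear equations $R(\xi^\alpha(W))=0$ on $R\in E$ remain independent. By Cramer's rule their solution in $P(E)$ is holomorphic in $W$. For general $W=Z_1(b)$ all the $x_\alpha(W)$ lie on $Z_2(b)$, so this solution is the Chow form of $Z_2(b)$. This is the required extension. $\triangleleft$

### (2.2) Configurations and visible contours.

(2.2.1) Let $2\le k\le n-2$. The group $\Gamma=(GL(k)\times(\mathbf C^*)^n)/\mathbf C^*$ acts on $k\times n$ matrices of rank $k$. Given such a matrix, reduce $k$ independent columns, indexed by a set $I$, to the identity matrix, and label the rows by $I$. Join $i\in I$ to $j\notin I$ when the entry $a_{ij}$ is nonzero. The stabilizer of the matrix is isomorphic to the group of column scalings constant on the components of this graph, modulo constants. It is trivial if the graph is connected, and of positive dimension otherwise. In the first case we call the matrix *connected*.

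Fix $I$ and a spanning tree $\tau$ of such a graph. Consider the matrices whose columns in $I$ are independent and whose graph contains $\tau$. A unique element of $\Gamma$ brings each of them to the form with the identity on $I$ and with entries 1 along $\tau$. (This normal form is standard in matroid theory [2].) These matrices thus form an open set $\Gamma\times B_{I,\tau}$, where $B_{I,\tau}$ is an affine space. The $B_{I,\tau}$ glue to a smooth irreducible, possibly non-separated variety $B$, the orbit space of connected matrices.

(2.2.2) There are three models over $B$. In each, $X_i'$ is the set of points represented by connected matrices.

The first two are $X_1=G(k,n)$ and $X_2=(P^{k-1})^n$. Over $B_{I,\tau}$ the sets $X_1'$ and $X_2'$ are $H\times B_{I,\tau}$ and $PGL(k)\times B_{I,\tau}$. The varieties $Y_1$ and $Y_2$ are the Chow quotients.

The third is $X_3=\{L\in G(k,n):(1,\dots,1)\in L\}\cong G(k-1,n-1)$. Regarding $H$ as an open subset of $P^{n-1}$, we have
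$$(H\cdot L)\cap X_3=\{h^{-1}L:\ h\in P(L)\cap H\}.\tag{2.2.3}$$
So over $B_{I,\tau}$ the set $X_3'$ is open in a $P^{k-1}$-bundle. It meets every fiber of this bundle, because a connected matrix has no zero column. For generic $L$, the closure of (2.2.3) is what [8] calls a *visible contour*, or *special Veronese variety*. Thus $Y_3$ is the closure of the set of these varieties in the Chow variety.

**(2.2.4) Theorem.** (Kapranov) *The natural birational maps between $G(k,n)//H$, $(P^{k-1})^n//PGL(k)$ and $Y_3$ are isomorphisms.*

*Proof:* By Proposition 2.1.2 it suffices to show that the three models are full. By compactness, any cycle from one of the $Y_i$ belongs to a triple $Z_i=\lim Z_i(b_t)$, $i=1,2,3$. We show that $|Z_i|\setminus X_i'$ has smaller dimension than $Z_i$.

a) Let $L,L'\in|Z_1|$ have the same set of nonzero Plücker coordinates. An invariant Laurent monomial in these coordinates is regular at $L$ and $L'$. By Theorem 0.2.1 it has the same value at both. A subtorus is the common kernel of the characters trivial on it, so $L'\in H\cdot L$. Hence $|Z_1|$ lies in finitely many orbits, say those of the row spaces of matrices $A_1,\dots,A_m$. The orbits for which $A_\nu$ is not connected have dimension less than $n-1$.

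b) Let $x\in|Z_2|$. By (0.1.3), $x$ is represented by a limit $A$ of matrices lying over the $b_t$. A subsequence of their row spaces converges to some $L\in|Z_1|$, and $L$ contains the rows of $A$. So $x$ is represented by $gA_\nu$ for some $\nu$ and some $k\times k$ matrix $g$. Singular matrices $g$, taken up to a scalar, contribute a set of dimension at most $k^2-2$. If $g$ is invertible and $x\notin X_2'$, then $A_\nu$ is not connected, and its $PGL(k)$-orbit has dimension less than $k^2-1$.

c) By (0.1.3) we have $|Z_3|\subset|Z_1|\cap X_3$. So $|Z_3|\setminus X_3'$ lies in finitely many sets (2.2.3) in which $L$ has a stabilizer of positive dimension. This stabilizer acts freely on $P(L)\cap H$, and $h\mapsto h^{-1}L$ is constant on its orbits. These sets therefore have dimension less than $k-1$. $\triangleleft$
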